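\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\MST}{MST}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Computational Price of Adversarial Robustness\\ in Dynamic Streams}
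\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential separations between oblivious and adversarially robust
polynomial-time algorithms for dynamic streams, assuming the subexponential
hardness of standard cryptographic primitives. We construct a norm on $\R^N$
that has a $(1+\eps)$-approximate linear sketch with polylogarithmic space and
time, although every polynomial-time robust algorithm with any constant
approximation factor needs $N/\polylog N$ bits. On streams of length $N$,
approximation $\alpha$ costs such algorithms $N^{\Theta(1/\log\alpha)}$ bits,
so the general tradeoff of [Gribelyuk, Lin, Woodruff, Yu, and Zhou, STOC 2026]
is optimal for them. A near-linear lower bound also holds, at accuracy
$1/\polylog N$, for two classical problems with polylogarithmic oblivious
algorithms: minimum spanning tree in the Euclidean plane, and $\ell_1$
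regression.
\end{abstract}

\tableofcontents

\section{Introduction}

Norm estimation, geometric optimization and regression are among the basic
tasks of streaming algorithms. In each of them the input is a vector that
changes by additive updates of either sign, and the algorithm tracks a function
of this vector in small space. For geometric problems the vector encodes a
point set, and the updates insert and delete points~\cite{Ind04}. The classical
solutions are linear sketches. They are fast and small, but their analysis
needs an \emph{oblivious} stream, one that is fixed before the algorithm draws
its random bits.

An algorithm is \emph{adversarially robust} if it remains correct when the
updates are chosen in response to its earlier outputs~\cite{BJWY22}. Small
linear sketches for the standard norms are not robust~\cite{HW13,GLW25}, and it
was conjectured that any robust constant-factor approximation of frequency
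moments needs linear space. That conjecture was refuted
in~\cite{GLW26b,GLW26a}: all moments $F_p$ with $p\le2$ have robust algorithms
in polylogarithmic space, and for $F_2$ even the dependence on the accuracy
matches the oblivious bound~\cite{GLL26}. Guo, Jiang, Krauthgamer, Woodruff,
Xie and Zhou~\cite{GJK26} carried this progress to geometric optimization. They
maintain $(1+\eps)$-approximate cost oracles for $k$-median and $k$-means in
$\R^d$ using $\tilde O(kd\poly(1/\eps))$ space.

These results suggest that whatever can be sketched can be made robust. Two
general theorems point in this direction, and both lose in the approximation.
\begin{enumerate}[(I)]
\item A norm on $\R^N$ with an oblivious $O(1)$-approximation in space $s$ has
a robust $2^{O(C)}$-approximation in space $\tilde O(N^{1/C}s)$, for every
constant $C>1$~\cite{GLW26b}.
\item A norm with a $D$-approximate linear sketch of $s$ bits has a robust
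$O(sD)$-approximation in space $\poly(s,\log N)$, given advice. This is the
\emph{weak equivalence theorem} of~\cite{GLW26a}.
\end{enumerate}
Running time is a second point of difference from the oblivious theory. The
$(1+\eps)$-approximate oracle of~\cite{GJK26} searches an exponentially large
family after each update, and the polynomial-time algorithm in that paper gives
a constant factor for $k$-median. One would like a theorem without any of these
losses.

\begin{quote}\emph{Does every problem with a small and fast linear sketch have a
small and fast robust algorithm of comparable accuracy?}\end{quote}

\subsection{Results}

The answer is negative, for norms and for classical optimization problems. We
call an algorithm \emph{efficient} if it spends $\poly(N)$ time per update,
where $N$ is the size of the instance. This is generous, since the oblivious
algorithms below use polylogarithmic space and polynomial time, and storing the
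entire input is also efficient. Our main result concerns norms.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro-norm}
Assume that subexponentially hard injective one-way functions exist. For every
fixed $\eps>0$ there is a family of norms on $\R^N$ with the following
properties.
\begin{enumerate}[(a)]
\item The norm has an oblivious $(1+\eps)$-approximate linear sketch whose
space, update time and query time are at most $s=\polylog N$.
\item For every constant $\alpha\ge2$, every efficient robust
$\alpha$-approximation for streams of length $N^{O(\log\alpha)}$ uses
$N/\polylog N$ bits.
\item There is a constant $c>0$ such that for $2\le\alpha\le s^c$, the optimal
space of an efficient robust $\alpha$-approximation for streams of length $N$
is $N^{\Theta(1/\log\alpha)}$.
\end{enumerate}
\end{theorem}

This norm is built for the purpose. The next two problems are standard. The
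first lives in the model of~\cite{GJK26}, already in dimension two. For it,
Frahling, Indyk and Sohler~\cite{FIS08} gave an efficient oblivious
$(1+\eps)$-approximation in $\poly(\eps^{-1}\log N)$ space.

\begin{theorem}[See Theorem~\ref{thm:mst}]\label{thm:intro-mst}
Assume that subexponentially secure weak pseudorandom functions exist in
$\mathrm{NC}^1$. For some $\eps=1/\polylog N$, every efficient robust algorithm
that $(1+\eps)$-approximates the cost of the Euclidean minimum spanning tree
(MST) of at most $N$ points in $[N]^2$, under point insertions and deletions,
uses $N/\polylog N$ bits.
\end{theorem}

The second problem is $\ell_1$ regression, $\min_x\|Ax-y\|_1$, where
$A\in\Z^{N\times d}$ and $y\in\Z^N$ receive updates to single entries.
Efficient oblivious algorithms solve it in $\poly(d\eps^{-1}\log N)$
space~\cite{SW11,MO24}.

\begin{theorem}[See Theorem~\ref{thm:reg}]\label{thm:intro-reg}
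Assume that learning with errors (LWE) is subexponentially hard. For some
$d=\polylog N$ and $\eps=1/\poly(d)$, every efficient robust algorithm that
maintains a $(1+\eps)$-approximate solution to $\ell_1$ regression, or only a
$(1+\eps)$-approximation of its optimal cost, uses $\Omega(N)$ bits.
\end{theorem}

The same proof applies to $2$-means cost queries when points move one
coordinate at a time (Corollary~\ref{cor:means}). If the assumptions hold only
against polynomial time, Theorem~\ref{thm:intro-norm}(a,b) and
Theorems~\ref{thm:intro-mst} and~\ref{thm:intro-reg} still separate space
$N^\gamma$ from space $N^{1-\gamma}$, for every fixed $\gamma>0$.

\begin{table}[t]
\centering
\caption{Space of efficient algorithms. The lower bounds are conditional.}
\label{tab}
\smallskip
\begin{tabular}{lllll}
\toprule
problem & factor & oblivious & robust & reference\\
\midrule
our norm & any constant & $\polylog N$ & $N/\polylog N$ & Theorem~\ref{thm:intro-norm}(b)\\
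our norm, $N$ updates & $\alpha$ & $\polylog N$ & $N^{\Theta(1/\log\alpha)}$ & Theorem~\ref{thm:intro-norm}(c)\\
planar MST & $1+1/\polylog N$ & $\polylog N$ & $N/\polylog N$ & Theorem~\ref{thm:intro-mst}\\
$\ell_1$ regression & $1+1/\polylog N$ & $\polylog N$ & $\Omega(N)$ & Theorem~\ref{thm:intro-reg}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Comparison with Prior Results.}
Table~\ref{tab} lists the bounds. The attacks of~\cite{HW13,GLW25} apply to
linear sketches, and the non-linear algorithms
of~\cite{GLW26b,GLW26a,GJK26} escape them. Our bounds apply to all efficient
algorithms. Part~(b) of Theorem~\ref{thm:intro-norm} shows that the behavior
once conjectured for frequency moments does occur for a sketchable norm.
Part~(c) shows that efficient algorithms cannot improve the tradeoff (I) beyond
the constant in the exponent. Taking $\alpha=s^c$, it also shows that they
cannot avoid a polynomial loss in $s$ in (II). To our knowledge, no
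superpolynomial gap between oblivious and robust space was known for a norm,
for MST or for regression, under any assumption.

Our theorems make no claim about algorithms with unbounded running time. The
bounds for MST and regression need subconstant $\eps$. We also do not decide
whether the $(1+\eps)$-approximate oracle of~\cite{GJK26} can be made efficient.

\subsection{Technical Overview}

The robust algorithms cited above keep starting new sketches in the middle of
the stream. A new sketch has fresh randomness, but it sees only the difference
between the current input and an earlier one. Our instances make such
differences useless. The input has $n$ \emph{cells}. The adversary writes a
secret key into each cell, and then repeatedly overwrites a ciphertext stored
next to it. The objective counts the cells whose ciphertext decrypts to $1$.
Sampling cells from the outset estimates this count, while a later sketch sees
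nothing but ciphertexts. This use of encryption comes from lower bounds for
adaptive data analysis~\cite{HU14,SU15,KMNS21,DSWZ23}.

\paragraph{Tracing with Decoys.}
After $\tilde O(n^2)$ adaptive rounds, an efficient algorithm with $o(n)$ bits
cannot tell a round of ones from a round of zeros (Lemma~\ref{lem:trace}). The
adversary finds the cells that influence the answers by fingerprinting, and
mutes them. It must show that there are few such cells, although the memory is
an arbitrary function of all the keys. For example, their XOR determines each
key given the others. We let a random number of cells be \emph{decoys}, whose
ciphertexts are made with unrelated keys. By the chain rule, a typical remaining
key is then nearly independent of the memory and of all other keys in use, and
ordinary single-key security applies to it.

\paragraph{New Technique: Nested Norms.}
One layer of encryption cannot give a large gap for a norm. Two states of norm
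$1$ with the same key differ by a vector of norm at most $2$ that does not
involve the key. Since the norm is easy to evaluate, security forces the same
bound when one plaintext is changed. The changed state thus has norm at most
about $3$.

We obtain a factor $2$ in a form that can be iterated. Let a vector have a
coordinate $a_k$ for each key and a coordinate $y_c$ for each ciphertext. The
norm takes the largest of the numbers $|a_k|$ and $|2y_c-a_{k(c)}v(c)|$, where
$k(c)$ is the key of $c$ and $v(c)\in\{0,1\}$ is its plaintext. A key together
with one of its ciphertexts has norm $1$ or $2$, according to the plaintext. To
iterate, we make $y_c$ a vector in a smaller normed space of the same kind, and
we let the plaintext $v(c)$ \emph{describe a vector} in that space. The
cancellation now happens when $c$ encrypts the very vector stored under it. With
$h$ levels the gap is $2^h$. The dimension is exponential, and we reduce it by
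writing coordinates as Reed--Solomon codewords. List decoding keeps the norm
easy to evaluate.

\paragraph{New Technique: Nested Attacks.}
Each round of the attack at one level runs a complete attack at the level
below, with fresh keys. The ciphertexts of the round encrypt the state in which
that inner attack will end. This state can be drawn in advance, because
adaptivity only affects which few cells are muted. A hybrid argument over the
$h$ levels shows that the algorithm confuses final states whose norms differ by
a factor of about $2^h$. The stream has length $n^{O(h)}$, which gives the
tradeoff in Theorem~\ref{thm:intro-norm}(c).

\paragraph{Decrypting with Spanning Trees and Regression.}
One level suffices for the classical problems. For MST, we draw the decryption
formula as a switching network in which one point opens or closes each switch.
For regression, the keys are rows of $A$ and the LWE ciphertexts are entries of
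$y$. The residuals then gather near the multiples of the modulus, or halfway
between them. A random approximate quantile of the residuals tells the two cases
apart, and finding a quantile is an $\ell_1$ regression problem.

\subsection{Related Work}

\paragraph{Adaptive Data Analysis and Earlier Separations.}
Hardt and Ullman~\cite{HU14} and Steinke and Ullman~\cite{SU15} combined
encryption with fingerprinting codes~\cite{FT01,Tar08} to bound the number of
adaptive queries that a sample can answer. Dinur, Stemmer, Woodruff and
Zhou~\cite{DSWZ23} extended this from samples to arbitrary bounded memory, using
leakage-resilient encryption. Theirs is the closest earlier work.
Lemma~\ref{lem:trace} is a variant of their theorem, with a different proof and
in a form that can be nested. Its score is a discrete relative of the one
in~\cite{PTU24}. Kaplan, Mansour, Nissim and Stemmer~\cite{KMNS21} gave the first
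separation of robust from oblivious streaming, for a problem defined to encode
adaptive data analysis. Separations are also known for graph
coloring~\cite{CGS22} and for the running time of dynamic
algorithms~\cite{BKM22}.

\paragraph{Other Ingredients.}
The cancellation in $2y_c-a_k$ is the classical reason why convergent sequences
have no projection of norm less than $2$ onto null sequences; see~\cite{Sob41}.
Our sketch uses precision sampling~\cite{ADIW09,AKO11}. The link between MST cost
and component counts is from~\cite{CRT05}, and realizing formulas by
series-parallel networks goes back to Shannon. The periodic structure of LWE has
been used in a related way to prove hardness of agnostic learning~\cite{DKR23}.

\section{Preliminaries}

Streams have length $\poly(N)$ and integer updates of magnitude $\poly(N)$. All
statements are for sufficiently large $N$. An $\alpha$-approximation of $f$ is a
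number in $[f,\alpha f]$. A robust algorithm must be correct at all times with
probability at least $2/3$, against every adversary that sees its outputs. Its
time and space bounds hold in the worst case. In our lower bounds, space counts
only the bits kept between updates. Working memory, a read-only random tape and
advice, all of polynomial size, are free. Our adversaries are themselves
efficient. Mutual information is measured in bits.

\begin{definition}[Pad]
A \emph{pad} with parameter $\lambda$ consists of a distribution of keys $k$, a
public label $\lab(k)$, a finite set of nonces $u$, and a possibly randomized
value $F_k(u)$ in a finite abelian group $G$. All these objects have size
$\poly(\lambda)$ and can be sampled or computed in that time. The pad is
\emph{secure} if, for a random key and $T\le\poly(N)$ uniform nonces, circuits of
size $\poly(N)$ have advantage $N^{-\omega(1)}$ in distinguishing
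\[
 \bigl(\lab(k),\,u_1,F_k(u_1),\dots,u_T,F_k(u_T)\bigr)
\]
from the same tuple with the $F_k(u_t)$ replaced by independent uniform elements
of $G$. The \emph{encryption} of $M\in G$ under $k$ with nonce $u$ is
$(\lab(k),u,F_k(u)+M)$.
\end{definition}

We use three assumptions, each of which supplies a pad.
\begin{description}
\item[(OWF)] There is an injective one-way function $f$ on $\{0,1\}^\lambda$. A
key is a tuple $(x_1,\dots,x_\lambda,r)$ of uniform $\lambda$-bit strings, and
its label is $(f(x_1),\dots,f(x_\lambda),r)$. The bits
$\langle x_j,r\rangle\bmod2$ are pseudorandom given the label~\cite{GL89}. We use
them as the key of a pseudorandom function~\cite{GGM86,HILL99}. This gives a
deterministic pad with $G=\{0,1\}^L$ for any $L\le\poly(\lambda)$, and the map
$\lab$ is injective.
\item[(PRF)] There is a deterministic pad with empty labels and $G=\Z_2$ such
that $(k,u)\mapsto F_k(u)$ has Boolean formulas of size $\poly(\lambda)$. This
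is a weak pseudorandom function in $\mathrm{NC}^1$. It follows from factoring,
from decisional Diffie--Hellman, or from LWE with suitable
parameters~\cite{NR04,BPR12}.
\item[(LWE)] For a modulus $40\le p\le\poly(\lambda)$ and a noise distribution
supported on $[-p/20,p/20]$, the map $F_k(u)=\langle k,u\rangle+\text{noise}$,
with uniform $k,u\in\Z_p^\lambda$, is a pad with empty labels and
$G=\Z_p$~\cite{Reg09}.
\end{description}
We call $\lambda=\lambda(N)\ge\log N$ \emph{admissible} for an assumption if the
resulting pad is secure. Under hardness against polynomial-size circuits,
$\lambda=N^\gamma$ is admissible for every fixed $\gamma>0$. Subexponential
hardness means that for some $c>0$, circuits of size $2^{\lambda^c}$ have
advantage at most $2^{-\lambda^c}$. In that case some $\lambda=\polylog N$ is
admissible.

\begin{fact}[\cite{GS99}]\label{fact:gs}
Given a set $B\subseteq\F_q^2$ and an integer $L$, one can list in time
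$\poly(q,L)$ all polynomials of degree at most $L$ whose graphs contain more
than $\sqrt{L|B|}$ points of $B$.
\end{fact}

\section{Tracing with Decoys}\label{sec:trace}

Fix a secure pad, a number $n\le N$ of cells, and $\beta\le1/2$ such that
$g:=\beta n$ is a positive integer. Set
\[
 V:=4(1+\ln n),\qquad T:=\lceil144Vn^2/\beta^4\rceil,\qquad
 \theta:=2\sqrt{VT}/\beta .
\]
The \emph{tracing game} is played between a referee and a player.

\paragraph{Setup.}
The referee draws independent keys $K_1,\dots,K_n$ and shows them to the player.
The player has coins $R$, independent of the keys. It computes a string
$Z\in\{0,1\}^S$ from the keys and $R$, and then forgets everything except $Z$
and $R$. Its memory is unrestricted from then on. The referee picks a uniform
size in $\{0,\dots,g-1\}$ and a uniform set $D\subseteq[n]$ of that size, the
\emph{decoys}. The \emph{working key} of cell $i$ is $K_i$ if $i\notin D$, and a
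fresh independent key otherwise. Every cell starts with score $0$.

\paragraph{A Round.}
The player proposes messages $M_1,\dots,M_n\in G$. The referee draws a uniform
nonce, a uniform $w\in\{0,\dots,n\}$, and a uniform $z\in\{0,1\}^n$ with exactly
$w$ ones. For each cell $i$ it sends an encryption under the working key, with
this nonce. The plaintext is $M_i$ if $z_i=1$ and the cell is not muted, and $0$
otherwise. The player replies with a bit $a$. The score of each cell that is not
muted increases by $a\sigma_i$, where
\[
 \sigma_i:=\frac{n+1}{w}\ \text{ if }z_i=1,\qquad
 \sigma_i:=-\frac{n+1}{n-w}\ \text{ if }z_i=0 .
\]
A cell becomes a \emph{suspect} when the absolute value of its score first
exceeds $\theta$. The first $g$ suspects, with ties broken by index, are
\emph{muted} in all later rounds.

\paragraph{The Challenge.}
Given a challenge bit $b$, the referee draws a uniform $t^*\in[T]$ and plays
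$t^*$ rounds, setting $w=bn$ in the last one. The player is not told $t^*$. In
the last round, all cells except the at most $2\beta n$ decoy or muted ones
receive an encryption of $bM_i$ under $K_i$. If $b=0$, every plaintext in that
round is $0$. Let $p_b$ be the probability that the last reply is $1$.

\begin{lemma}\label{lem:trace}
If the player runs in time $\poly(N)$ and $S\le\beta^5n/16$, then
$|p_1-p_0|\le\beta$.
\end{lemma}

\begin{proof}
We analyze a game of $T$ ordinary rounds. The game with challenge $b$ and
$t^*=t$ consists of its first $t$ rounds, conditioned on $w=bn$ in round $t$.

\paragraph{The Scores.}
If the coordinates of $z$ other than $i$ contain $w'$ ones, then $z_i=1$ with
conditional probability $\pi=(w'+1)/(n+1)$. The value of $\sigma_i$ is $1/\pi$
in this case and $-1/(1-\pi)$ otherwise. This gives the first of the following
identities, and the other two follow from the definition of $\sigma_i$:
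\begin{equation}\label{eq:score}
 \E[\sigma_i\mid z_{-i}]=0,\qquad
 \E\sigma_i^2=\frac{2(n+1)}n\sum_{w=1}^n\frac1w\le V,\qquad
 \sum_i\sigma_i=(n+1)(\mathbf 1_{w=n}-\mathbf 1_{w=0}).
\end{equation}

\paragraph{Decoys Are Rarely Suspects.}
For any set $D$, let $P(D,i)$ be the probability that $i$ becomes a suspect when
the decoy set is $D$. Suppose $i\in D$. Its working key is used only through its
label and its $T$ pad values, and the rest of the game can be simulated in time
$\poly(N)$. Replacing these pad values by uniform ones therefore changes
$P(D,i)$ by $N^{-\omega(1)}$. After the replacement, each reply is independent
of $z_i$ given $z_{-i}$ and the past. By~\eqref{eq:score}, the score of $i$ is
then a martingale with second moment at most $VT$. Kolmogorov's maximal
inequality and $\beta\ge1/N$ give
\begin{equation}\label{eq:decoy}
 P(D,i)\le VT/\theta^2+N^{-\omega(1)}\le\beta^2/2\qquad(i\in D).
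\end{equation}

\paragraph{Other Cells Resemble Decoys.}
Suppose $i\notin D$. The rounds are a randomized function of
$(R,Z,(K_j)_{j\notin D})$. If $K_i$ is replaced in this tuple by an independent
key, we get the game with decoy set $D\cup\{i\}$. The relative entropy between
the laws of the two tuples is
\[
 I_{D,i}:=I\bigl(K_i;Z\mid R,(K_j)_{j\notin D\cup\{i\}}\bigr).
\]
Pinsker's inequality and~\eqref{eq:decoy} yield
$P(D,i)\le\beta^2/2+\sqrt{I_{D,i}}$.

We can draw the referee's set $D$ and a uniform $i\notin D$ as follows. Order
the cells at random, let $i$ be a uniform one of the last $g$, and let $D$ be
the cells after $i$. For each order, the chain rule bounds the sum of the $g$
resulting values $I_{D,i}$ by the entropy of $Z$, which is at most $S$. Thus
$\E I_{D,i}\le S/g\le\beta^4/16$. By Jensen's inequality the expected number of
suspects is at most $n(\beta^2/2+\beta^2/4)$, and so
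\begin{equation}\label{eq:few}
 \Pr[\text{at least $g$ cells become suspects}]\le3\beta/4 .
\end{equation}

\paragraph{Advantage Accumulates in the Scores.}
Condition on everything that precedes the referee's draws in round $t$, and put
\[
 \Delta_t:=\E[a_t\mid w_t=n]-\E[a_t\mid w_t=0]\in[-1,1].
\]
Then $p_1-p_0=\frac1T\sum_t\E\Delta_t$. By the third identity
in~\eqref{eq:score}, $\Delta_t$ is the conditional expectation of
$\sum_ia_t\sigma_{t,i}$. A muted cell contributes zero to this expectation,
because the reply does not depend on its bit.

Let $E_t$ be the event that there are fewer than $g$ suspects before round $t$.
On this event every suspect is muted. Hence $\sum_t\E[\mathbf 1_{E_t}\Delta_t]$
is the expected sum of the scores, where each score is stopped no later than the
round in which its cell becomes a suspect. Such a stopped score has absolute
value at most $\theta+\max_t|\sigma_{t,i}|$, whose expectation is at most
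$\theta+\sqrt{VT}\le3\sqrt{VT}/\beta$. Together with~\eqref{eq:few},
\[
 |p_1-p_0|\le\frac{3\beta}4+\frac nT\cdot\frac{3\sqrt{VT}}\beta\le\beta.\qedhere
\]
\end{proof}

\section{Construction of Nested Norms}\label{sec:norm}

In this section we use the pad from (OWF), fix a constant $0<\eps\le1/10$, and
set $H:=\lceil\log_2\lambda\rceil+1$. We first define a norm in exponential
dimension, then reduce the dimension, and finally sum over cells. None of these
steps uses the security of the pad.

\subsection{The Nested Norm}

Let $\cK$ be the set of keys. For $j\in[H]$, let $\cC_j$ be the set of all
strings that have the format of a ciphertext with an $L_j$-bit message. Here
$L_1=1$, and for $j>1$ the length $L_j$ is that of a concatenation
$1\circ k\circ c$ with $k\in\cK$ and $c\in\cC_{j-1}$. The lengths grow additively,
so they are all $\poly(\lambda)$. Since $\lab$ is injective, the label in a
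ciphertext $c$ belongs to at most one key, which we denote by $k(c)$.

Define sets of \emph{symbols} by $\Sigma_0:=\{*\}$ and
$\Sigma_j:=\cK\sqcup(\cC_j\times\Sigma_{j-1})$. A symbol is thus a sequence of
ciphertexts, its \emph{tag}, followed by a key or by $*$. We identify
$\R^{\Sigma_0}$ with $\R$. We write a vector in $\R^{\Sigma_j}$ as $(a,y)$, where
$a\in\R^{\cK}$ and $y_c\in\R^{\Sigma_{j-1}}$ for $c\in\cC_j$. Let $[k,c,\xi]$ be
the vector with $a_k=1$, $y_c=\xi$, and zeros elsewhere.

We now define when $c\in\cC_j$ is \emph{live}, together with a vector
$v(c)\in\R^{\Sigma_{j-1}}$.
\begin{itemize}
\item For $j=1$, $c$ is live if $k(c)$ exists and decrypts $c$ to $1$. Then
$v(c):=1$.
\item For $j>1$, $c$ is live if $k(c)$ exists and decrypts $c$ to
$1\circ k(c')\circ c'$ for a live $c'\in\cC_{j-1}$. Then
$v(c):=[k(c'),c',v(c')]$.
\end{itemize}
If $c$ is not live, we set $v(c):=0$ and read $a_{k(c)}v(c)$ as $0$. Given $c$
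and $k(c)$, repeated decryption computes $v(c)$ in time $\poly(\lambda)$.

\begin{definition}[Nested norm]
Let $\|\xi\|_{(0)}:=|\xi|$, and for $j\in[H]$ let
\begin{equation}\label{eq:nested}
 \|(a,y)\|_{(j)}:=\max\Bigl\{\|a\|_\infty,\
   \max_{c\in\cC_j}\bigl\|2y_c-a_{k(c)}v(c)\bigr\|_{(j-1)}\Bigr\}.
\end{equation}
\end{definition}
This is a maximum of seminorms. It vanishes only if $a=0$, and then only if
$y=0$, so it is a norm.

\begin{lemma}\label{lem:nested}
The following hold for every $j\in[H]$.
\begin{enumerate}[(i)]
\item If $c\in\cC_j$ is live, then $\|v(c)\|_{(j-1)}=\|[k(c),c,v(c)]\|_{(j)}=1$.
\item If $c\in\cC_j$ is not live, then $\|[k,c,\xi]\|_{(j)}\ge2\|\xi\|_{(j-1)}$
for all $k$ and $\xi$.
\item $\|\xi\|_{(j)}\le(2^{j+1}-1)\|\xi\|_\infty$ for all $\xi$.
\item Given the $r$ nonzero entries of $\xi$, one can compute $\|\xi\|_{(j)}$
with $\poly(r,\lambda)$ operations.
\end{enumerate}
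\end{lemma}

\begin{proof}
We prove (i) by induction. The equality $\|v(c)\|_{(j-1)}=1$ is trivial for
$j=1$, and is the induction hypothesis for $j>1$. Now evaluate~\eqref{eq:nested}
at $[k(c),c,v(c)]$. We have $\|a\|_\infty=1$, the term of $c$ is
$\|2v(c)-v(c)\|_{(j-1)}=1$, and the term of any other $c''$ is at most
$\|v(c'')\|_{(j-1)}\le1$. Part (ii) is the term of $c$ in~\eqref{eq:nested}. Part
(iii) follows by induction from the triangle inequality and
$\|v(c)\|_{(j-1)}\le1$.

For (iv), a term with $y_c=0$ is at most $\|a\|_\infty$ and can be skipped. For
each $c$ with $y_c\ne0$, search the support of $a$ for a key with the label of
$c$. If there is none, then $a_{k(c)}v(c)=0$. Otherwise we have found $k(c)$ and
can compute $v(c)$. In both cases we recurse on $2y_c-a_{k(c)}v(c)$.

To count the calls, define the \emph{width} of a vector in $\R^{\Sigma_j}$ as
the least number of sequences in $\cC_j\times\dots\times\cC_1$ such that every
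tag in its support is a prefix of one of them. The input has width at most $r$.
The widths of the nonzero $y_c$ are positive and sum to at most the width of
$(a,y)$, and $v(c)$ has width at most $1$. So the total width of the arguments
at most doubles from one depth to the next, and there are at most $2^Hr$ calls
at each depth. Each argument has at most $r+H^2$ nonzero entries, and
$2^H=O(\lambda)$.
\end{proof}

\subsection{Reducing the Dimension}

Encode the symbols of $\Sigma_H$ by distinct bit strings of length
$L=\poly(\lambda)$. Put $\eta:=\eps/(2^{H+1}(H+1))$, and let $q=\poly(\lambda)$
be the least power of $4$ that exceeds $64L/\eta^6$. Read each encoding as the
coefficient list of a polynomial over $\F_q$, and let
$\phi_\sigma\in\{0,1\}^{\F_q^2}$ be the indicator of its graph. Then
$\langle\phi_\sigma,\phi_\sigma\rangle=q$, and
$\langle\phi_\sigma,\phi_{\sigma'}\rangle\le L$ for $\sigma\ne\sigma'$. For
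$x\in\R^{q^2}$ define $\Psi x\in\R^{\Sigma_H}$ and the \emph{cell norm} by
\[
 (\Psi x)_\sigma:=\frac{\langle\phi_\sigma,x\rangle}q,\qquad
 \|x\|_Y:=\max\Bigl\{\|\Psi x\|_{(H)},\ \frac{\|x\|_2}{(H+1)\sqrt q}\Bigr\}.
\]

\begin{lemma}\label{lem:cell}
The cell norm has the following properties.
\begin{enumerate}[(i)]
\item If $\xi\in\{0,1\}^{\Sigma_H}$ has at most $H+1$ ones and
$\|\xi\|_{(H)}\ge1$, then $x=\sum_\sigma\xi_\sigma\phi_\sigma$ satisfies
$\bigl|\|x\|_Y-\|\xi\|_{(H)}\bigr|\le1/4$.
\item $\|x\|_1/q^2\le\|x\|_Y\le\|x\|_1$ for all $x$.
\item For every $x$, one can compute $\|x\|_Y$ within a factor $1\pm\eps$ with
$\poly(\lambda)$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\|\Psi x-\xi\|_\infty\le(H+1)L/q$. By
Lemma~\ref{lem:nested}(iii), $\|\Psi x-\xi\|_{(H)}\le L/(\eta q)\le1/4$. The
second term in the definition of $\|x\|_Y$ is at most $1$. For (ii), the upper
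bound follows from $\|\Psi x\|_\infty\le\|x\|_1/q$ and $2^{H+1}\le q$. The lower
bound follows from $\|x\|_2\ge\|x\|_1/q$ and $H+1\le\sqrt q$.

For (iii), scale $x$ so that $\|x\|_2=\sqrt q$, and hence $\|x\|_Y\ge1/(H+1)$.
Let $B$ be the set of coordinates where $x$ has absolute value at least
$\eta/2$, so $|B|\le4q/\eta^2$. Suppose $|(\Psi x)_\sigma|\ge\eta$. The
coordinates outside $B$ contribute at most $\eta q/2$ to
$|\langle\phi_\sigma,x\rangle|$. By Cauchy--Schwarz, the graph of $\sigma$
therefore contains at least $\eta^2q/4$ points of $B$. This exceeds
$\sqrt{L|B|}$ by the choice of $q$, so Fact~\ref{fact:gs} lists all such
$\sigma$. Compute these entries of $\Psi x$, set the others to zero, and apply
Lemma~\ref{lem:nested}(iv). The omitted entries change the nested norm by at
most $2^{H+1}\eta=\eps/(H+1)\le\eps\|x\|_Y$.
\end{proof}

Finally, split $x\in\R^N$ into cells $x_i\in\R^{q^2}$, padding the last one with
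zeros, and define
\begin{equation}\label{eq:X}
 \|x\|_X:=\sum_i\|x_i\|_Y .
\end{equation}
The next lemma is a standard use of precision sampling. Its proof is in
Appendix~\ref{app}.

\begin{lemma}\label{lem:sketch}
The norm $\|\cdot\|_X$ has an oblivious $(1+O(\eps))$-approximate linear sketch
with space, update time and query time $\poly(\lambda)$, which is correct at all
times with probability $1-1/\poly(N)$.
\end{lemma}

\section{Main Theorem: The Space--Approximation Tradeoff}

\begin{theorem}\label{thm:main}
Let $\lambda$ be admissible for (OWF), and let $H$, $q$ and $\|\cdot\|_X$ be as
in Section~\ref{sec:norm}. Let $h\in[H]$, and let $n$ be a power of two with
$q^2\le n\le N/q^2$ and $n^{3h+2}\le\poly(N)$. Every efficient robust
$2^{h-1}$-approximation of $\|\cdot\|_X$ for streams of length $n^{3h+2}$ uses
more than $2^{-10h-19}n$ bits. This holds even if all updates are $\pm1$ and the
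vector stays nonnegative.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\beta:=2^{-2h-3}$, and suppose that the algorithm uses
$S\le2^{-10h-19}n=\beta^5n/16$ bits. The adversary works in the first $n$ cells.
To \emph{insert} a symbol $\sigma$ into cell $i$ means to add $\phi_\sigma$ to
$x_i$ by $q$ unit updates, and deletion is the reverse.

\paragraph{Adversary: Seeds.}
A seed fixes in advance how an attack will end. A level-$0$ seed is empty. For
$j\ge1$, a level-$j$ seed consists of the referee's choices in the setup of a
tracing game (keys $K_i$, decoys and working keys), a nonce for the last round,
and a level-$(j-1)$ seed, called its \emph{inner seed}. A fresh seed has all
these parts drawn at random, as in the game.

A seed determines a \emph{note} for each cell. At level $0$ the note is the bit
$1$. At level $j\ge1$ the note of cell $i$ is $1\circ K_i\circ\bar c_i$. Here
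$\bar c_i\in\cC_j$ encrypts the inner seed's note for cell $i$, under the
working key of cell $i$ and with the seed's nonce.

\paragraph{Adversary: Sessions.}
A level-$j$ \emph{session} receives a level-$j$ seed, challenge bits
$b_j,\dots,b_1$, and a tag $\gamma_i\in\cC_H\times\dots\times\cC_{j+1}$ for each
cell. It makes stream updates and returns a bit.

A level-$0$ session inserts $(\gamma_i,*)$ into each cell $i$. It returns $1$ if
the algorithm's output is then at most $\frac34n2^H$, and $0$ otherwise.

A level-$j$ session with $j\ge1$ inserts $(\gamma_i,K_i)$ into each cell $i$. It
then acts as the referee of a tracing game with challenge $b_j$, using the
choices in its seed. It carries out each round as follows.
\begin{enumerate}[(1)]
\item Take a level-$(j-1)$ seed: the inner seed in the last round, and a fresh
one in every other round. Let $M_1,\dots,M_n$ be its notes.
\item Compute the referee's ciphertexts $c_1,\dots,c_n\in\cC_j$ for these
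messages.
\item Run a level-$(j-1)$ session with this seed and the tags $(\gamma_i,c_i)$.
Its challenge bits are $b_{j-1},\dots,b_1$ in the last round, and all ones in
every other round. The bit that it returns is the reply of the round.
\item If this is the last round, return the reply. Otherwise delete all symbols
left by step~(3), update the scores, and continue.
\end{enumerate}

For $0\le j\le h$, \emph{experiment $j$} runs one level-$h$ session with a fresh
seed, arbitrary fixed tags, and the challenge bits
\[
 b_h=\dots=b_{j+1}=0,\qquad b_j=\dots=b_1=1 .
\]
Let $P_j$ be the probability that it returns $1$. There are at most $2T^h$
sessions in total, and each accounts for at most $2nq$ updates. Since
$n\ge q^2\ge2^{12h}$, we have $T=O(2^{8h}n^2\log n)\le n^3$. So the stream has at
most $4nqT^h\le n^{3h+2}$ updates.

\paragraph{Analysis: Adjacent Experiments.}
We claim that $|P_j-P_{j-1}|\le\beta$ for $j\in[h]$. The two experiments differ
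only in the challenge $b_j$ of the final level-$j$ session, and they return that
session's bit. Before the session starts, its seed could affect the stream only
through the messages of the last rounds of the sessions that enclose it. Those
rounds have challenge $0$, so all their plaintexts are $0$. The seed is therefore
independent of the stream so far, and we may draw its parts when they are first
used.

We now view this session as a tracing game. The player consists of the streaming
algorithm, the choice of seeds in step~(1), the sessions in step~(3), and the
deletions in step~(4). Its coins $R$ include the algorithm's random tape and all
randomness used before the session, so they determine the tags. Its string $Z$
is the algorithm's memory just after the symbols $(\gamma_i,K_i)$ have been
inserted. These symbols are never deleted. Every later update is computed from
the tags, the referee's ciphertexts, the player's coins and the algorithm's later
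outputs, so the player does not need the keys again.

Because $b_{j-1}=\dots=b_1=1$, every round, including the last, runs a
level-$(j-1)$ session with a fresh seed and all challenge bits equal to one. The
deletions can be postponed to the start of the next round. Thus the player need
not know which round is last. It runs in time $\poly(N)$, and
Lemma~\ref{lem:trace} proves the claim. Summing over $j$ gives
\begin{equation}\label{eq:hybrid}
 |P_h-P_0|\le h\beta<1/3 .
\end{equation}

\paragraph{Analysis: The Final Norm.}
Fix a cell. Let $K^j$ be the key inserted into it by the final level-$j$
session, and let $c^j$ be its ciphertext in the last round of that session. At
the end of an experiment, the cell contains the $h+1$ symbols of
\[
 \xi=[K^h,c^h,[K^{h-1},c^{h-1},\dots[K^1,c^1,1]\dots]]\in\{0,1\}^{\Sigma_h},
\]
each preceded by the fixed tag. By~\eqref{eq:nested} with $a=0$, this tag
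multiplies the nested norm by $2^{H-h}$. Also $\|\xi\|_{(h)}\ge1$. By
Lemma~\ref{lem:cell}(i), the cell has norm $2^{H-h}\|\xi\|_{(h)}\pm\frac14$.

In experiment $0$, every $c^j$ encrypts $0$ under the key $k(c^j)$, so none is
live. Lemma~\ref{lem:nested}(ii) gives $\|\xi\|_{(h)}\ge2^h$ in every cell, and
\[
 \|x\|_X\ge n(2^H-\tfrac14)>\tfrac34n2^H .
\]
A correct output makes the experiment return $0$. Hence $P_0\le1/3$.

In experiment $h$, consider a cell that is neither a decoy nor muted in any of
the $h$ final sessions. Then $k(c^j)=K^j$, and $c^j$ is the ciphertext $\bar c$
fixed by the level-$j$ seed. Thus $c^1$ encrypts $1$, and $c^j$ encrypts
$1\circ K^{j-1}\circ c^{j-1}$ for $j>1$. By induction every $c^j$ is live and
$\xi=[k(c^h),c^h,v(c^h)]$. Lemma~\ref{lem:nested}(i) gives $\|\xi\|_{(h)}=1$. At
most $2h\beta n$ other cells remain, and they have $\|\xi\|_{(h)}\le2^{h+1}$ by
Lemma~\ref{lem:nested}(iii). Since $2h\beta\cdot2^{h+1}=h2^{-h-1}\le1/4$,
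\[
 \|x\|_X\le\tfrac54n2^{H-h}+\tfrac14n\le\tfrac32n2^{H-h}.
\]
A $2^{h-1}$-approximation is then at most $\frac34n2^H$. Hence $P_h\ge2/3$,
which contradicts~\eqref{eq:hybrid}.\qed

\subsection{A Matching Upper Bound}

The following is the tradeoff (I) of~\cite{GLW26b}. We give a short proof for
norms, since we need it with a time bound and with nonconstant $h$.

\begin{proposition}\label{prop:upper}
Consider a norm whose nonzero values on the stream lie between $1/\poly(N)$ and
$\poly(N)$. If it has an efficient oblivious $2$-approximation in space $s$, then
for $1\le h\le\log_2m$ it has an efficient robust $2\cdot3^{h+1}$-approximation
for streams of length $m$, in space $m^{1/h}s\polylog N$.
\end{proposition}

\begin{proof}
Amplify the oblivious algorithm so that it fails with a small enough probability
$1/\poly(N)$, and let $B:=\lceil m^{1/h}\rceil$. A \emph{$(j,\rho)$-tester}
handles $B^j$ updates. It must accept whenever $\|x\|\le\rho$, and may accept
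only if $\|x\|\le(3^{j+1}-1)\rho$. For $j=0$, run one copy and accept if its
estimate is at most $2\rho$.

For $j\ge1$, feed all updates to $B$ independent copies, and cut the stream into
$B$ blocks of length $B^{j-1}$. In block $i$, reject until the first time $\tau$
at which copy $i$ reports at most $2\rho$. Accept at that time. For the rest of
the block, give the answers of a new $(j-1,3\rho)$-tester run on $x-x_\tau$.
Since $\|x_\tau\|\le2\rho$, the triangle inequality gives both requirements.

Fix all randomness except that of one copy. Until that copy triggers an
acceptance, its input is a prefix of the fixed stream that results if it never
does. It is not consulted afterwards. So its oblivious guarantee applies, and we
take a union bound over the $\poly(N)$ copies.

Run $(h,\rho)$-testers for $O(\log N)$ consecutive powers of two $\rho$. The
smallest is below $3^{-h-1}$ times the least nonzero norm, and the largest is
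above the greatest norm. Output $0$ if the smallest accepts. Otherwise output
$3^{h+1}\rho$ for the least accepting $\rho$, which satisfies $\rho\le2\|x\|$.
Each tester holds $O(hB)$ copies at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-norm}]
Take an admissible $\lambda=\polylog N$. Part (a) is Lemma~\ref{lem:sketch}
after rescaling $\eps$, with $s=\poly(\lambda)$. Choose $c$ so that
$s^c\le\lambda$. For $2\le\alpha\le\lambda$ put
$h:=\lceil\log_2\alpha\rceil+1\le H$. Part (b) is Theorem~\ref{thm:main} with $n$
the largest power of two not exceeding $N/q^2$. For part (c), let $n$ be the
largest power of two not exceeding $N^{1/(3h+2)}$. Since $h=O(\log\log N)$, this
$n$ exceeds every fixed power of $q2^h$, and Theorem~\ref{thm:main} gives the
lower bound $N^{\Omega(1/\log\alpha)}$. The upper bound follows from
Proposition~\ref{prop:upper} for $\alpha\ge18$, and from storing the vector for
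smaller $\alpha$.
\end{proof}

\section{Minimum Spanning Trees in the Plane}

Use the pad from (PRF). Decryption, $(k,u,y)\mapsto F_k(u)\oplus y$, is computed
by a formula of binary AND and OR gates whose $\ell=\poly(\lambda)$ leaves are
literals.

\begin{theorem}\label{thm:mst}
Let $\lambda$ be admissible for (PRF), and let $\eps:=1/(500\ell^2)$. Every
efficient robust $(1+\eps)$-approximation of the MST cost of at most $N$ points
in $[N]^2$, for streams of length $O(N^3\log N)$, uses $\Omega(N/\ell^2)$ bits.
\end{theorem}

Let $\Gamma$ be a spanning subgraph of a rectangular grid graph in $\Z^2$. For
each edge $\{v,v'\}$ of the full grid, the point set $P(\Gamma)$ contains $4v$,
$3v+v'$, $v+3v'$ and $4v'$. It contains the midpoint $2v+2v'$ exactly when the
edge belongs to $\Gamma$. Switching an edge on or off thus inserts or deletes one
point.

\begin{lemma}\label{lem:mst}
If $\Gamma$ has $\kappa$ components, then $\MST(P(\Gamma))=|P(\Gamma)|+\kappa-2$.
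\end{lemma}

\begin{proof}
Every point has a coordinate divisible by $4$. So two points at distance $1$ are
consecutive on a scaled grid edge, and the unit-distance graph has $\kappa$
components. Two points at distance $\sqrt2$ are both adjacent to the same point
$4v$. Every missing edge leaves a gap of length $2$. Kruskal's algorithm
therefore takes $|P(\Gamma)|-\kappa$ edges of length $1$ and $\kappa-1$ edges of
length $2$.
\end{proof}

\begin{lemma}\label{lem:formula}
For every formula with $\ell$ leaves there is a grid with at most $2\ell$ columns
and $\ell$ rows, whose edges are marked on, off, or by a literal, such that its
two bottom corners are connected exactly when the formula is true. Only $\ell$
edges carry literals.
\end{lemma}

\begin{proof}
We use induction, and edges that we do not mention are off. A literal is one
horizontal edge. For AND, place the two grids side by side with their bottom
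rows aligned, and join the two adjacent corners by an on edge. For OR, first
extend the bottom row of the narrower grid by on edges, so that the widths agree.
Stack the grids and add a column of on edges at each side. Join the left column
to the bottom left corners of both grids by on edges, and do the same on the
right. In both cases the width and the height are at most the sums of those of
the parts, since each part has at least two columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Below the grid of the decryption formula, add a row of on edges. Join it to the
bottom left corner by an on edge, and to the bottom right corner by a \emph{test
edge}. Let $n$ be the largest multiple of $8$ with $28\ell^2n\le N$. Place $n$
copies side by side in a grid with $2\ell n$ columns and $\ell+1$ rows, with all
other edges off. Each grid vertex accounts for at most $7$ points. So there are
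at most $28\ell^2n$ points, they fit in $[N]^2$, and by Lemma~\ref{lem:mst} the
MST cost is at most $56\ell^2n$.

Switching on all test edges adds $n$ points. It lowers the number of components
by the number of copies whose formula is false. By Lemma~\ref{lem:mst}, the cost
rises by exactly the number of copies whose formula is true.

We build a player for the tracing game with $\beta=1/8$. In the setup it inserts
the fixed points, sets the key literals of copy $i$ according to $K_i$, and keeps
the algorithm's memory as $Z$. In each round it proposes $M_i=1$ and sets the
remaining literals of copy $i$ according to the ciphertext. It reads the
algorithm's estimate, switches the test edges on, reads the estimate again, and
switches them off. It replies $1$ if the estimate rose by more than $n/2$. The
key literals are never touched again. The stream has
$N+O(T\ell n)=O(N^3\log N)$ updates.

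If both estimates are correct, their difference errs by at most
$56\ell^2n\eps<n/8$. In the last round, at most $n/8$ formulas are true if $b=0$,
and at least $3n/4$ are true if $b=1$. Hence $p_1-p_0\ge1/3>\beta$, and
Lemma~\ref{lem:trace} gives $S>\beta^5n/16$.
\end{proof}

\section{Regression and Moving Points}

\begin{theorem}\label{thm:reg}
Let $\lambda$ be admissible for (LWE), with modulus $p$ and $\lambda p=o(N)$. Put
$d:=\lambda+1$, $Q:=\lambda p^2$ and $\eps:=1/(8000\lambda Q)$. Every efficient
robust algorithm for $\ell_1$ regression with $N$ rows and $d$ variables that
maintains a $(1+\eps)$-approximate solution, or a $(1+\eps)$-approximation of the
optimal cost, uses $\Omega(N)$ bits on streams of length $\poly(N)$.
\end{theorem}

\begin{proof}
We build a player for the tracing game with $\beta=1/64$. Let $n$ be the largest
multiple of $64$ with $n+\lambda+3\le N$, and identify $\Z_p$ with
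$\{0,\dots,p-1\}$.

\paragraph{The Instance.}
In the setup the player writes $(K_i,1)$ into row $i$ of $A$, and keeps the
algorithm's memory as $Z$. These rows of $A$ never change. In each round it
proposes $M_i=\lfloor p/2\rfloor$, and receives the nonce $u$ and the masked
values $y_i$. It draws a uniform $r\in[n]$. It then updates the right-hand side
and $\lambda+2$ further rows, so that the objective at
$(v,s)\in\R^\lambda\times\R$ is
\[
 \sum_{i=1}^n|\langle K_i,v\rangle+s-y_i|+np\|v-u\|_1+r|s-Q|+(n-r)|s+Q| .
\]
The first sum is $np$-Lipschitz in $v$ with respect to $\|\cdot\|_1$. So
replacing $v$ by $u$ never increases the objective, and it leaves
\[
 \Phi(s):=\sum_i|s-t_i|+r|s-Q|+(n-r)|s+Q|,\qquad
 t_i:=y_i-\langle K_i,u\rangle\in[-Q,Q]\cap\Z .
\]
We have $\min\Phi\le\Phi(0)\le2nQ$. The last coordinate $s$ of a
$(1+\eps)$-approximate solution therefore satisfies
\begin{equation}\label{eq:excess}
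 \Phi(s)\le\min\Phi+\frac n{4000\lambda}.
\end{equation}
Suppose instead that the algorithm reports only costs. The player then adds the
term $2n|s-s_0|$ and tries every integer $s_0\in[-Q,Q]$. As $\Phi$ is
$2n$-Lipschitz, the optimal cost becomes $\Phi(s_0)$. One of these integers
minimizes $\Phi$, so the one with the least estimate satisfies~\eqref{eq:excess}.
In either case, the player replies $1$ if $s$ is closer to $(\Z+\frac12)p$ than
to $p\Z$.

\paragraph{The Last Round.}
For challenge $b$, consider the intervals of radius $p/16$ around the points of
$(\Z+b/2)p$. At most $4\lambda p$ of them meet $[-Q,Q]$. They contain $t_i$ for
all but $2\beta n$ cells. Sort the values as $t_{(1)}\le\dots\le t_{(n)}$, so that
those in one interval have consecutive ranks. Put
$e:=\lceil n/(1000\lambda p)\rceil$. Call $r$ \emph{safe} if $t_{(r-e)}$ and
$t_{(r+e)}$ exist and lie in the same interval. The number of unsafe ranks is at
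most $2\beta n+8e\lambda p\le n/20$.

Away from its breakpoints, $\Phi$ has slope $2(|\{i:t_i<s\}|-r)$ on $[-Q,Q]$,
slope $2n$ to the right of this range, and slope $-2n$ to the left of it. For
safe $r$, the slope is thus at least $2e$ to the right of the interval that
contains $t_{(r)}$, and at most $-2e$ to its left. Since
$2e\cdot p/8\ge n/(4000\lambda)$, every $s$ that satisfies~\eqref{eq:excess} lies
within $p/8$ of this interval. It is then within $3p/16<p/4$ of $(\Z+b/2)p$, and
the reply is $b$.

The last reply therefore equals $b$ with probability at least $2/3-1/20$. Hence
$p_1-p_0>\beta$, and Lemma~\ref{lem:trace} gives $S>\beta^5n/16$.
\end{proof}

In the model of~\cite{GJK26}, a point moves by a deletion and an insertion, and
both updates show the whole point. Suppose instead that $N$ numbered points
$x_i\in[-M,M]^d$ receive additive updates to single coordinates. The stream also
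contains queries $C\subseteq[-M,M]^d$ with $1\le|C|\le2$. Each asks for
$\cost(C):=\sum_i\min_{c\in C}\|x_i-c\|_2^2$ up to an additive error $\eps NM^2$.
By Hoeffding's inequality, an oblivious algorithm only has to follow
$O(d^2\eps^{-2}\log N)$ random points.

\begin{corollary}\label{cor:means}
Let $\lambda$, $d$ and $Q$ be as in Theorem~\ref{thm:reg}, and let $N$ be a
multiple of $64$. For $M:=Q+1$ and $\eps:=1/(8000\lambda M^2)$, every efficient
robust algorithm for these $2$-means queries uses $\Omega(N)$ bits.
\end{corollary}

\begin{proof}
Follow the previous proof with $n=N$ and the points $x_i=(K_i,y_i)$, whose first
$\lambda$ coordinates stay fixed after the setup. For the centers
$c_\pm:=(\mp u,s\pm1)$ we have $\|x_i-c_-\|_2^2-\|x_i-c_+\|_2^2=4(t_i-s)$.
Consequently
\[
 \cost(\{c_+\})+\cost(\{c_-\})-2\cost(\{c_+,c_-\})=4\sum_i|s-t_i| .
\]
Three queries thus give $\Phi(s)$ within $\eps nM^2$. The integer $s\in[-Q,Q]$
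with the least estimate satisfies~\eqref{eq:excess}, and the rest of the proof is
unchanged.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system and has not been
checked by a human.

\appendix
\section{Proof of Lemma~\ref{lem:sketch}}\label{app}

It suffices to succeed with probability $0.9$ on a fixed vector $x$, and then to
take the median of $O(\log N)$ copies.

\paragraph{The Sketch.}
Let $R:=\lceil400q^2/\eps^2\rceil$, and let $M$ be the least power of two that is
at least $2RN$. Split each cell $x_i$ into $2R$ \emph{pieces}, each equal to
$x_i/(2R)$, and write $x^{(r)}$ for piece $r$. Give the pieces pairwise
independent values $u_r$, uniform in $\{1/M,2/M,\dots,1\}$. Independently, hash
them into $B=\poly(R,\log M)$ buckets by a pairwise independent function. Each
bucket stores the sum of $x^{(r)}/u_r$ over its pieces, a vector in $\R^{q^2}$.
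We also keep an independent linear sketch that gives a $2$-approximation $G$ of
$\|x\|_1$ with probability $0.99$, in $\polylog N$ space and time~\cite{KNW10}.

If $G=0$, output $0$. Otherwise put $t:=G/R$ and estimate the norm of each bucket
by Lemma~\ref{lem:cell}(iii). Output $t$ times the number of buckets whose
estimate is at least $t$.

\paragraph{Accuracy.}
Let $F:=\|x\|_X>0$ and condition on a correct $G$. By Lemma~\ref{lem:cell}(ii),
$F\le G\le2q^2F$, so $F/R\le t\le\eps^2F/200$. In particular every piece has norm
at most $t/2$. Write $v_r:=\|x^{(r)}\|_Y/u_r$.

For $\tau\in[t/2,2t]$, the number $n_\tau$ of pieces with $v_r\ge\tau$ has mean in
$[F/\tau-1,F/\tau]$ and variance at most $F/\tau$. Since $F/\tau\ge100/\eps^2$,
Chebyshev's inequality gives $n_\tau=(1\pm2\eps)F/\tau$ with probability $0.99$.
We use this for $\tau=(1\pm3\eps)t$.

By Markov's inequality, $W:=\sum_rv_r\le100(1+\ln M)F$ with probability $0.99$.
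Given the $u_r$, the sum of $v_rv_{r'}$ over ordered pairs of distinct pieces in a
common bucket has expectation at most $W^2/B$. For a suitable $B$, this sum is at
most $\eps^2t^2$ with probability $0.99$. In a bucket, let $\rho$ be the sum of
all its $v_r$ except the largest. The bucket contributes at least $\rho^2$ to the
sum over pairs, so $\rho\le\eps t$.

Thus the norm of each bucket is within $\eps t$ of its largest $v_r$, and no
bucket has two pieces with $v_r>\eps t$. The number of counted buckets therefore
lies between $n_{(1+3\eps)t}$ and $n_{(1-3\eps)t}$. The output is
$(1\pm O(\eps))F$ with probability at least $0.95$, and a fixed rescaling makes
the error one-sided.

\paragraph{Space and Time.}
Rounding each coefficient $1/u_r$ to a multiple of $1/M$ changes $v_r$ by a
factor $1\pm1/M$, which is absorbed in the error. Every counter and hash seed
then has $O(\log N)$ bits. There are $Bq^2$ counters, an update changes at most
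$2R$ of them, and a query evaluates $B$ cell norms. As $\lambda\ge\log N$, all
these costs are $\poly(\lambda)$.\qed

\end{document}
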